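\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\title{Koszul relations and subvarieties of generic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A subvariety of a generic hypersurface $X^n$ has to move when $X$ does, and
this forces some positivity on the canonical bundle of its desingularization
$Y^m$. For $X$ of degree $d$ in $\PP^{n+1}$, Clemens \cite{C} excluded
rational curves in this way when $d\ge 2n+1$. Ein \cite{E1}, \cite{E2} showed
that $p_g(Y)>0$ when $d\ge 2n+2-m$, and Voisin \cite{V1}, \cite{V2} lowered
this threshold by one for $m\le n-2$. The case of divisors was studied by Xu
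\cite{X} and, for curves on surfaces, by Chiantini and Lopez \cite{CL}.

Chiantini, Lopez and Ran \cite[Theorem 1]{CLR} obtained a quantitative result
valid in an arbitrary ambient variety: a suitable twist of $K_Y$ has at least
$1+pk$ independent sections, where $p+1$ is the dimension of the span of $Y$
and $k$ is its codimension in $X$, less the number of normal directions in
which it moves inside $X$. Their proof rests on a lemma saying that a
surjection from the forms of degree $d$ onto $\C^{k+1}$ remains surjective on
a product of $d-k$ linear forms and $k$ pencils, each pencil based at $p$
generic points of $Y$. The lemma is proved by an induction in which monomials
are joined by chains of subspaces. Ran \cite[Appendix]{R} gave a shorter
proof of it, again by induction and chains; this is the simplest earlier
route to the theorem that we know.

In this note we prove the theorem with no such lemma. Koszul relations give
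explicit sections
\[
 g\,\phi(hF)-h\,\phi(gF)
\]
of the twisted normal sheaf, where $g,h$ are linear forms and $\phi(G)$ is the
normal field along which $Y$ moves when the equation of $X$ moves by $G$.
These sections are well known. They underlie the global generation arguments
of Clemens, Ein and Voisin, they correspond to the simplest of Siu's slanted
vector fields \cite{S}, and wedging them is the usual way to produce one
twisted canonical form (see \cite[\S\S 2--3]{CR}, \cite[\S 2]{BP}). The idea
of counting forms by means of pencils through generic points is due to
\cite{CL}, \cite{CLR}. What we add is the observation that the section above
vanishes on the base locus of the pencil $\langle g,h\rangle$. Each of the $k$
factors of the wedge product can therefore be given $p$ generic zeros of its
own, just by choosing a suitable basis of linear forms, and products of
pencils never have to be considered.

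In \S 1 we prove \cite[Theorem 1]{CLR} in this way, including its statement
on the case of equality; its hypothesis $d\ge k$ turns out to be unnecessary.
In \S 2, on which \S 1 does not depend, we take up the extension to Cartesian
powers $Y^r$ stated in \cite[Theorem 2]{CLR}. We show by examples that the two
vanishing orders asserted there are too large in general. With corrected
orders and the same dimension bound, the extension follows formally from
Theorem 1, and so does the bound on quadrics of \cite[Corollary 2.1]{CLR},
which needs no correction.

\section{Filling subvarieties}

We work over $\C$, in the setting of \cite{CLR}. Let $W$ be a projective
$(n+1)$-fold with isolated singularities, $L$ a line bundle on $W$, and
$\LL\subseteq H^0(L)$ a base-point free subspace, defining a map
$\varphi_\LL$ to projective space. Let $\LL_d\subseteq H^0(L^d)$ be the span
of the products of $d$ elements of $\LL$, with $\LL_0=\C$. For $d\ge1$, a
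generic member $X$ of $\LL_d$ misses the singular points of $W$, and is smooth
by Bertini's theorem.

Let $f:Y\to X$ be a generically finite map from a smooth irreducible
projective $m$-fold. One calls $f$ \emph{filling} if it belongs to a family
$\{f_t:Y_t\to X_t\}_{t\in T}$, with $X_t\in\LL_d$, such that $T\to\LL_d$ is
dominant and generically finite and the $f_t(Y_t)$ sweep out a dense subset of
$W$. A filling map is \emph{$(1,b)$-filling} if it also belongs to a family of
maps to the fixed $X$ whose images sweep out a set of dimension at least
$m+b$. As in \cite{CLR}, $f$ is taken to be a generic member of these
families. (The inequality (1) below then passes to specializations, under
which $h^0$ cannot drop and $p$ cannot rise.) For a sheaf $E$ on $Y$ we write
$E(j)=E\otimes f^*L^j$.

\begin{theorem}[Chiantini--Lopez--Ran, for $d\ge k$]
Let $X\in\LL_d$ be generic and let $f:Y\to X$ be $(1,b)$-filling, where
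$1\le m\le n-1$ and $0\le b\le n-m$. Let $p+1$ be the dimension of the
projective span of $\varphi_\LL(f(Y))$, and put
\[
 k=n-m-b,\qquad A=K_Y-(d-k)f^*L-f^*K_W .
\]
Then
\begin{equation}
 h^0(A)\ge 1+pk .
\end{equation}
If $k\ge1$ and equality holds, then $f$ is not $(1,b+1)$-filling; for $b=0$
this means that no deformation of $f$ with $X$ fixed moves $f(Y)$.
\end{theorem}

For $W=\PP^{n+1}$ and $L=\OO(1)$ we have $A=K_Y(2n+2-m-b-d)$. Thus a line on
a generic hypersurface of degree $2n-1$ gives equality in (1), with $p=b=0$.
For an example with $d<k$, take $W=\PP^2\times\PP^3$, $\LL=H^0(\OO(1,1))$ and
$d=1$. Then $X$ contains exactly one plane of the form
$Y=\PP^2\times\{\mathrm{pt}\}$. Here $b=0$, $k=2$, $p=1$ and
$A=\OO_{\PP^2}(1)$, so equality holds again.

We shall count sections by the following familiar principle. If $U$ is a
finite-dimensional space of sections of a line bundle on an irreducible
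variety, then $\dim U>a$ if and only if, given $a$ generic points, some nonzero
element of $U$ vanishes at all of them. Indeed, a generic point imposes one
condition on any nonzero space of sections. By multiplying sections it follows
that, for two such spaces $U,U'\ne0$, the span $UU'$ of the products satisfies
\begin{equation}
 \dim UU'\ge\dim U+\dim U'-1 .
\end{equation}

\begin{proof}[Proof of Theorem 1]
We begin with the usual first-order form of the hypotheses. Let $N$ and $N_f$
be the cokernels of $T_Y\to f^*T_X$ and $T_Y\to f^*T_W$. They fit in an exact
sequence
\[
 0\longrightarrow N\longrightarrow N_f
 \overset{\pi}{\longrightarrow}\OO_Y(d)\longrightarrow0 ,
\]
which is locally split and hence exact on every fibre. By generic smoothness,
the tangent space to $T$ at our point is identified with $\LL_d$, so
differentiating the maps $f_t$ gives a linear map
$\phi:\LL_d\to H^0(N_f)$. The equation of $X_t$ vanishes on $f_t(Y_t)$.
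Differentiating this identity, and changing the sign of $\phi$, we get
\begin{equation}
 \pi(\phi(G))=f^*G\qquad\text{for all }G\in\LL_d .
\end{equation}
Fix a generic point $y\in Y$, and denote fibres at $y$ by a subscript. By
generic smoothness again, $f$ is an immersion at $y$, and the total spaces of
our two families map to $W$ and to $X$ with ranks $n+1$ and at least $m+b$ at
$y$. Hence:
\begin{itemize}
\item[(a)] every vector of $N_{f,y}$ has the form $\phi(G)(y)$ with
$G\in\LL_d$;
\item[(b)] there are $v_1,\dots,v_b\in H^0(N)$ which are independent at $y$.
\end{itemize}
Finally, wedging with $\bigwedge^m df$ gives a map
$\bigwedge^{n-m}N\to K_Y\otimes f^*K_X^{-1}$, defined on all of $Y$ and
bijective at $y$. Since $K_X=(K_W+dL)|_X$, its $k$-th twist is a map
\begin{equation}
 \bigl(\textstyle\bigwedge^{n-m}N\bigr)(k)\longrightarrow A .
\end{equation}
The sections to be wedged are supplied by the next lemma, proved below.

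\begin{lemma}
Let $Z\subset Y$ be a set of $p+1$ generic points. Then $N(1)_y$ is spanned by
the values of those global sections of $N(1)$ which vanish at all points of
$Z$ but at most one.
\end{lemma}

Take $k(p+1)$ generic points of $Y$ and divide them into sets $Z_1,\dots,Z_k$
of $p+1$ points each. As $\dim N_y=b+k$, the lemma lets us pick, one after the
other, sections $s_1,\dots,s_k$ of $N(1)$ such that $s_i$ vanishes at all
points of $Z_i$ but at most one, and $v_1,\dots,v_b,s_1,\dots,s_k$ are
independent at $y$. By (4),
\[
 v_1\wedge\dots\wedge v_b\wedge s_1\wedge\dots\wedge s_k
\]
gives a section of $A$ which is nonzero at $y$ and vanishes at $pk$ or more of
our points. There are only finitely many subsets of these points, so we may
assume from the start that each subset is generic with respect to $H^0(A)$.
This proves (1), and also that $H^0(A)\neq0$ in the degenerate case $p=-1$.

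Suppose now that $k\ge1$ and $f$ is $(1,b+1)$-filling. Replacing $b$ by $b+1$
above, we see that $H^0(A(-1))$ is nonzero and has dimension at least
$1+p(k-1)$. Multiplying by the $(p+2)$-dimensional space $f^*\LL$ and using
(2), we get $h^0(A)\ge 2+pk$. So equality cannot hold in (1).
\end{proof}

\begin{proof}[Proof of Lemma 1.1]
We omit $f^*$ from the notation, and write $\LL_d(-y)$ for the space of
elements of $\LL_d$ vanishing at $y$. For $g,h\in\LL$ and $F\in\LL_{d-1}$, put
\[
 s=g\,\phi(hF)-h\,\phi(gF)\in H^0(N_f(1)).
\]
By (3) we have $\pi(s)=ghF-hgF=0$. So $s$ is a section of $N(1)$, and it
vanishes wherever $g$ and $h$ both do.

The $p+2$ points of $Z\cup\{y\}$ impose independent conditions on $\LL$. We
can therefore fix $g$ vanishing on $Z$ but not at $y$, and let $h$ run through
a basis of $\LL(-y)$ whose members each vanish at all points of $Z$ but at
most one. (Lift the standard basis under the surjective evaluation map
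$\LL(-y)\to\C^{Z}$, and add a basis of the kernel.) Then $s$ has the required
zeros, and
\[
 s(y)=g(y)\,\phi(hF)(y).
\]
Since $\LL=\C g\oplus\LL(-y)$, we have $\LL_d=\C g^d+\LL(-y)\LL_{d-1}$, so the
products $hF$ span $\LL_d(-y)$. By (a), any vector of $N_y$ is $\phi(G)(y)$
for some $G\in\LL_d$, and (3) shows that $G\in\LL_d(-y)$. Hence the values
$s(y)$ span $N(1)_y$.
\end{proof}

\begin{remark}
The proofs in \cite{CLR} and \cite{R} place all $k$ pencils in a single
product of degree $d$, which is why they need $d\ge k$. Here each $s_i$ has
its own pencil and its own cofactor $F$.
\end{remark}

\section{$r$-filling subvarieties}

We keep the notation of Theorem 1. The map $f$ is called \emph{$r$-filling} if
the family over $T$ can be chosen so that the sets $f_t(Y_t)^r$ sweep out a
dense subset of $W^r$. Let $\Delta_Y^r\subset Y^r$ be the set of $r$-tuples
with a repeated entry, and let $D_f^r$ be the closure of the set of $r$-tuples
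of distinct points two of which have the same image under $f$. Put
\[
 M_r=K_Y-(d-rk)f^*L-f^*K_W=A((r-1)k),
\]
and let $S_r$ act on $H^0(M_r^{\boxtimes r})=H^0(M_r)^{\otimes r}$ by
permuting the factors. The following result does not require $f$ to be
$r$-filling.

\begin{theorem}
In the situation of Theorem 1, let $1\le r\le k+1$. The sections of
$M_r^{\boxtimes r}$ which transform under $S_r$ by the character
$\operatorname{sgn}^{k+1}$, and have multiplicity at least $k+1$ on
$\Delta_Y^r$ and at least $k$ on $D_f^r$, form a space of dimension at least
$2-r+prk$.
\end{theorem}

In \cite[Theorem 2]{CLR} the same bound is asserted, for $f$ also $r$-filling
and $d\ge rk$, for invariant sections of multiplicity at least $n-m+1$ on
$\Delta_Y^r$ and at least $n$ on $D_f^r$. The sections considered there are
determinants with $r$ blocks of $k+1$ rows, so in our convention they too
transform by $\operatorname{sgn}^{k+1}$. The difference in the multiplicities
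is a real one, however: each of the two asserted values fails in general. In
both of the following examples $r=2$ and $k=p=1$, so the asserted dimension is
at least $2$.

\smallskip
(i) \emph{The diagonal.} Take $W=\PP^4$, $\LL=H^0(\OO(2))$ and $d=2$. Then $X$
is a generic quartic threefold, and the lines on it sweep out a surface. Let
$Y$ be a generic one, so that $n=3$ and $m=b=1$. It is $2$-filling: take for
$T$ a general very ample divisor in the variety of pairs (line, quartic
containing it), which dominates both the quartics and the lines. Here
$M_2=\OO_{\PP^1}(3)$. The forms of bidegree $(3,3)$ with multiplicity
$n-m+1=3$ on the diagonal are the multiples of the cube of its equation, and
so form a space of dimension $1$.

\smallskip
(ii) \emph{The double locus.} Take $W=\PP^3\times\PP^{11}$,
$\LL=H^0(\OO(1,0))$ and $d=4$. Then $X=X_0\times\PP^{11}$ with $X_0$ a generic
quartic surface. Let $\nu:\PP^1\to X_0$ be the normalization of one of the
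finitely many trinodal plane sections of $X_0$, and let
$f=\nu\times\mathrm{id}$. Thus $n=13$, $m=12$, $b=0$, and $f$ is $2$-filling
because the projective group is doubly transitive on $\PP^3$. Here
$M_2=\OO(6,0)$, so the sections of $M_2^{\boxtimes2}$ are pulled back from
forms of bidegree $(6,6)$ on $\PP^1\times\PP^1$. A nonzero one has
multiplicity at most $12<n$ at every point, while $D_f^2$ is not empty.

\smallskip
The application to quadrics in \cite[Corollary 2.1]{CLR} is nevertheless
correct, and it holds without the assumptions that $f$ is $2$-filling and
$d\ge2k$. Write $I_2(M_2)$ for the kernel of
$\operatorname{Sym}^2H^0(M_2)\to H^0(M_2^{\otimes2})$.

\begin{corollary}
In the situation of Theorem 1, if $k\ge1$ then $\dim I_2(M_2)\ge 2pk$.
\end{corollary}

\begin{proof}[Proof of Theorem 2 and Corollary 2.1]
For $r=1$ the theorem is (1). For $r\ge2$ and $p\le0$ its bound is not
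positive, and neither is that of the corollary. So assume $p\ge1$.

For a space $U$ of sections of a line bundle $B$ on $Y$, the determinants
$\det(u_i(y_j))$, with $u_1,\dots,u_r\in U$, span a copy of $\bigwedge^rU$ in
$H^0(B^{\boxtimes r})$. Its elements are alternating and vanish on
$\Delta_Y^r$. If $U$ is pulled back from $W$, they vanish on $D_f^r$ as well.
If $\dim U\ge r$, then
\begin{equation}
 \dim\textstyle\bigwedge^rU\ge\dim U-r+1 .
\end{equation}

Now take $U=H^0(A)$ and $V_j=f^*\LL_j$. By (1) and (2),
\[
 \dim U\ge1+pk\ge r,\qquad \dim V_j\ge1+j(p+1).
\]
The product space $(\bigwedge^rU)(\bigwedge^rV_{r-1})^k$ consists of sections
of $M_r^{\boxtimes r}$. Each of its $k+1$ factors is alternating and vanishes
on $\Delta_Y^r$, and $k$ of them vanish on $D_f^r$, so these sections have the
required symmetry and multiplicities. By (5), and (2) applied on $Y^r$, the
dimension of this space is at least
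\[
 (2+pk-r)+k(r-1)p=2-r+prk .
\]
This proves the theorem.

Likewise, $(\bigwedge^2U)(\bigwedge^2V_k)$ consists of symmetric sections of
$M_2^{\boxtimes2}$ vanishing on the diagonal, that is, of elements of
$I_2(M_2)$. By (5) and (2) its dimension is at least $pk+k(p+1)-1\ge2pk$.
\end{proof}

\end{document}
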